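\documentclass[envcountsame,runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\APDR}{\texttt{AdjointPDR}}
\newcommand{\ADPDR}{\texttt{AdjointPDR}$^\downarrow$}
\newcommand{\below}{\sqsubseteq}
\newcommand{\nbelow}{\not\sqsubseteq}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\myparagraph}[1]{\vspace*{.3em}\noindent\textbf{#1}\;}

\begin{document}
\title{A Descent Argument for Adjoint Property Directed Reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Descent Argument for Adjoint PDR}
\institute{}
\maketitle

\begin{abstract}
We give a short proof that the algorithms {\APDR} and {\ADPDR} of Kori et al.\ are sound, never get stuck or loop, and terminate on negative instances when the heuristic has finitely many values at each index. The proof uses two invariants and one descent lemma: the pointwise meet of the positive chain and the negative sequence can only shrink. It is carried out once, for {\ADPDR}, whose runs turn out to include those of {\APDR}. We also recover the simulation of LT-PDR, and bound the number of steps taken by simple heuristics.
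\end{abstract}

\section{Introduction}

\emph{Property directed reachability} (PDR)~\cite{Bradley,Een} checks a safety property by growing two objects together. A \emph{positive chain} is meant to stabilise at an inductive invariant, while a \emph{negative sequence} is meant to expose a counterexample. In the lattice-theoretic algorithm LT-PDR~\cite{LTPDR}, the question becomes whether $\mu b\below p$, for a map $b$ on a complete lattice $L$ and an element $p\in L$.

\myparagraph{Adjoint PDR.}
Kori et al.~\cite{APDR} introduced two further algorithms for this question. The first, {\APDR}, applies when $b=f\sqcup i$ and $f$ has a right adjoint. The second, {\ADPDR}, needs no adjoint, and builds its negative sequence from lower sets of $L$. Their main result is the correctness of both algorithms, in three parts.
\begin{itemize}
\item \emph{Soundness}: every answer is right.
\item \emph{Progression}: until an answer is given a further step is possible, and no state is visited twice.
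\item \emph{Negative termination}: if $\mu b\nbelow p$, and the heuristic offers finitely many values at each index, then an answer is given.
\end{itemize}
The original proof establishes thirteen invariants of {\APDR}. It excludes loops by a lexicographic order on states, and obtains termination by following each entry of the negative sequence until the step that removes it. It then reaches {\ADPDR} by lifting the fixed-point problem to the lattice of lower sets and transforming the lifted algorithm.

\myparagraph{Our Proof.}
We prove the same statements, with no additional hypothesis, from two observations.

First, we merge the positive chain $\vec x$ and the negative sequence $\vec Y$ into the sets
\[ W_j = x_j\dn\cap Y_j . \]
No rule enlarges $W_j$. When a set $Z$ is placed at position $j$, the inclusion $W_j\subseteq Z$ turns from false to true, so this can happen only once (Lemma~\ref{lem:descent}). This fact depends on no invariant, and it replaces both the order on states and the tracking of entries. Only two invariants are then needed, one for each sequence (Lemma~\ref{lem:inv}).

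Second, we reverse the reduction between the algorithms. Every step of {\APDR} is already a step of {\ADPDR} \emph{on the same lattice}, with principal lower sets (Proposition~\ref{prop:embed}). So the fixed-point problem need not be lifted. The Galois insertion, the intermediate algorithm, the final chain and the greatest fixed point all drop out of the proof.

\myparagraph{Concrete Instances.}
The argument covers the simple heuristics of~\cite{APDR}, for which it gives a quadratic bound on the number of steps, and the heuristics proposed there for Markov Decision Processes (MDPs). It also shows that {\ADPDR} is sound for every monotone $b$, continuous or not.

\myparagraph{Related Work.}
The algorithms and their correctness statements are due to~\cite{APDR}, which contains the only earlier proof that we know. Our two invariants are taken from the list given there, and the first is the usual frame invariant of PDR~\cite{Bradley,Een,LTPDR}. Also from~\cite{APDR} are the plan of proving termination by showing that choices do not repeat and then counting, and the translation of LT-PDR in Section~\ref{sec:lt}. We have not found the descent of $W_j$, or the reversed reduction, in the literature.

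The presentation of PDR as a system of rules goes back to Hoder and Bj{\o}rner~\cite{HB}. For well-structured transition systems, Kloos et al.~\cite{Kloos} already obtain termination by drawing proof obligations from finite sets and bounding the number of unfoldings. Their measure compares the frames first and the level of the pending obligation second, whereas $W_j$ combines frame and obligation in one set.

\myparagraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation and defines the algorithms. Section~\ref{sec:lower} treats {\ADPDR}, Section~\ref{sec:recover} treats {\APDR} and LT-PDR, and Section~\ref{sec:mdp} turns to MDPs. Complete proofs are in the appendices. They use no result of~\cite{APDR}.

\section{Preliminaries and Notation}\label{sec:prelim}

Throughout, $(L,\below)$ is a complete lattice, $p\in L$, and $b\colon L\to L$ is monotone with least fixed point $\mu b$. We use the theorems of Knaster--Tarski and Kleene (see~\cite{DP}) in the following form:
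\begin{gather}
b(x)\below x \ \text{ implies }\ \mu b\below x, \tag{KT}\label{KT}\\
\textstyle\bigsqcup_{m\in\mathbb N} b^m(\bot)\below\mu b,\ \text{ with equality if $b$ is $\omega$-continuous.} \tag{Kl}\label{Kl}
\end{gather}
Here \emph{$\omega$-continuous} means that $b$ preserves joins of increasing sequences.

A set $Y\subseteq L$ is a \emph{lower set} if $u\below v\in Y$ implies $u\in Y$. The \emph{principal} $x\dn=\{u\mid u\below x\}$ is a lower set, and so is the preimage $b^{-1}(Y)$ of a lower set $Y$.

For $f,g\colon L\to L$, we write $f\dashv g$ if $f(x)\below y\Leftrightarrow x\below g(y)$ for all $x,y$. In that case $f$ preserves all joins. For $i\in L$, the map $b=f\sqcup i$, given by $b(x)=f(x)\sqcup i$, is then $\omega$-continuous, and $f(\bot)=\bot$ and $b(\bot)=i$.

\begin{figure}[t]
\centering\scriptsize
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{@{}llll@{}}
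\toprule
 & {\ADPDR} & {\APDR} & LT-PDR\\
\midrule
input & $b,\ p$ & $i,\ f\dashv g,\ p$ \ ($b=f\sqcup i$) & $b,\ p$\\
negative entries & lower sets $Y_j$ & elements $y_j\in L$ & elements $c_j\in L$\\
initial state & $(\bot,\top\,\|\,\varepsilon)_{2,2}$ & $(\bot,\top\,\|\,\varepsilon)_{2,2}$ & $(\bot,b(\bot)\,\|\,\varepsilon)_{2,2}$\\
test & $b(x_{k-1})\notin Y_k$ & $f(x_{k-1})\nbelow y_k$ & $c_k\below b(x_{k-1})$\\
(Candidate) & $x_{n-1}\notin Z,\ p\in Z$ & $x_{n-1}\nbelow z,\ p\below z$ & $z\below x_{n-1},\ z\nbelow p$\\
(Decide) & $x_{k-1}\notin Z,\ b^{-1}(Y_k)\subseteq Z$ & $x_{k-1}\nbelow z,\ g(y_k)\below z$ & $z\below x_{k-1},\ c_k\below b(z)$\\
(Conflict) & $z\in Y_k$ & $z\below y_k$ & $c_k\nbelow z$\\
return false if & $k=0,\ Y_0=\emptyset$ & $k=1,\ i\nbelow y_1$ & $k=1$\\
\bottomrule
\end{tabular}
\caption{The three algorithms. The rows named after rules give the constraints on the chosen lower set $Z$ or element $z$.}\label{fig:alg}
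\end{figure}

The three algorithms share their control structure, and Fig.~\ref{fig:alg} lists what differs. A \emph{state} $(\vec x\,\|\,\vec y)_{n,k}$ of \emph{index} $(n,k)$ consists of a positive chain $x_0,\dots,x_{n-1}$ in $L$ and a negative sequence with entries at positions $k,\dots,n-1$. The latter is the empty sequence $\varepsilon$ when $k=n$.

An algorithm returns true if $x_{j+1}\below x_j$ for some $j\le n-2$. Otherwise it returns false under the condition in Fig.~\ref{fig:alg}. States where it returns are \emph{conclusive}. In any other state it applies the one rule whose guard holds, making any choice allowed by Fig.~\ref{fig:alg}.
\begin{description}
\item[(Unfold)] If $k=n$ and $x_{n-1}\below p$: append $\top$ to $\vec x$, and increment $n$ and $k$.
\item[(Candidate)] If $k=n$ and $x_{n-1}\nbelow p$: choose a negative entry for position $k-1$, and decrement $k$.
\item[(Decide)] If $k<n$ and the test holds: choose a negative entry for position $k-1$, and decrement $k$.
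\item[(Conflict)] If $k<n$ and the test fails: choose $z\in L$ that also satisfies $b(x_{k-1}\sqcap z)\below z$. Replace $x_j$ by $x_j\sqcap z$ for all $j\le k$, delete the negative entry at position $k$, and increment $k$.
\end{description}
A (Candidate) or (Decide) step is called a \emph{push}. A \emph{run} is a finite or infinite sequence of steps from the initial state, and the states on runs are \emph{reachable}. No rule raises an $x_j$, so $x_0=\bot$ always.

\begin{remark}
In~\cite{APDR}, the positive chain of {\ADPDR} begins with a constant dummy entry $\emptyset$. We have deleted it and lowered all indices by one. A lower set pushed at position $0$ omits $x_0=\bot$ and is therefore empty, so {\ADPDR} stops as soon as $k=0$. LT-PDR is taken in the form used for the simulation theorem of~\cite{APDR}, which omits the separate Induction rule of~\cite{LTPDR}.
\end{remark}

\section{Adjoint PDR with Lower Sets}\label{sec:lower}

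This section concerns {\ADPDR}. One invariant describes each sequence.

\begin{lemma}[Invariants]\label{lem:inv}
Every reachable state satisfies
\begin{gather}
x_j\sqcup b(x_j)\below x_{j+1}\ \text{ for } 0\le j\le n-2,\quad\text{and}\quad x_{n-2}\below p; \tag{P}\label{P}\\
b^{\,n-1-j}(u)\below p\ \text{ implies }\ u\in Y_j,\quad\text{for } u\in L \text{ and } k\le j\le n-1. \tag{N}\label{N}
\end{gather}
\end{lemma}

By induction on $m$, invariant \eqref{P} gives
\begin{equation}\label{eq:depth}
b^m(\bot)\below x_m\below p\qquad\text{for } 0\le m\le n-2 .
\end{equation}
Positive answers are justified by \eqref{P}, and negative ones by \eqref{N} with $u=\bot$.

\begin{theorem}[Soundness]\label{thm:sound}
If {\ADPDR} returns true, then $\mu b\below p$. If it returns false, then $\mu b\nbelow p$.
\end{theorem}

\subsection{Progression}

Each guard suggests a choice that satisfies the constraints of its rule.

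\begin{proposition}[Canonical choices]\label{prop:choice}
Whenever the respective guard holds, one may choose $Z=p\dn$ in (Candidate), $Z=b^{-1}(Y_k)$ in (Decide), and $z=b(x_{k-1})$ in (Conflict). Hence every reachable state is conclusive or has a successor.
\end{proposition}

To measure progress, read an absent $x_j$ as $\top$ and an absent $Y_j$ as $L$, and put
\[ W_j=x_j\dn\cap Y_j\qquad (j\in\mathbb N). \]
Neither factor would serve alone: $x_j$ stands still during a push, and $Y_j$ jumps back to $L$ when (Conflict) deletes it. But that same (Conflict) lowers $x_j$ into the deleted set, so the intersection loses nothing of what was gained.

\begin{lemma}[Descent]\label{lem:descent}
No step enlarges any $W_j$. If a step pushes $Z$ at position $j$, then $W_j\not\subseteq Z$ before the step and $W_j\subseteq Z$ after it. Consequently, no run pushes the same set twice at the same position.
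\end{lemma}

\begin{proposition}[No loops]\label{prop:loops}
No run visits a state twice.
\end{proposition}

\subsection{Heuristics}

A \emph{heuristic} $h$ is a function that prescribes the choice in each state. It is \emph{legit} if all the choices made while following it are allowed by the rules. It then determines a single run, which is infinite or ends in a conclusive state. We write $h_{n,k}$ for the set of values that this run pushes from states of index $(n,k)$. This is the set $h(\mathit{CaD}^h_{n,k})$ of~\cite{APDR}.

A legit heuristic is \emph{simple} if its pushes are the canonical ones; its choices in (Conflict) are unrestricted. Such a heuristic starts the negative sequence with $p\dn$ and extends it by preimages, so that always
\begin{equation}\label{eq:simple}
Y_j=\{u\mid b^{\,n-1-j}(u)\below p\}\qquad\text{for } k\le j\le n-1 .
\end{equation}

\subsection{Negative Termination}

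On a negative instance \eqref{eq:depth} bounds $n$, and then Lemma~\ref{lem:descent} bounds the number of pushes.

\begin{theorem}[Negative termination]\label{thm:term}
Let $b$ be $\omega$-continuous and $\mu b\nbelow p$. A run is finite if, for each index, it pushes only finitely many different sets from states of that index. In particular, {\ADPDR} returns false under every legit heuristic $h$ such that all $h_{n,k}$ are finite.
\end{theorem}

\begin{corollary}\label{cor:simple}
Let $b^N(\bot)\nbelow p$; such an $N$ exists under the hypotheses of Theorem~\ref{thm:term}. Under any simple heuristic, {\ADPDR} returns false within $N(N+2)$ steps.
\end{corollary}

\section{Recovering the Other Algorithms}\label{sec:recover}

An element of $L$ can encode a lower set in two ways: as the set of elements below it, or as the set of elements not above it. The first encoding gives {\APDR}, and the second gives LT-PDR.

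\subsection{{\APDR}: Negative Sequences of Principals}

Let $f\dashv g$ and $b=f\sqcup i$. Heuristics and the sets $h_{n,k}$ are defined as before. A simple heuristic now pushes $p$ in (Candidate) and $g(y_k)$ in (Decide), so that always $y_j=g^{n-1-j}(p)$.

\begin{proposition}\label{prop:embed}
Replacing each $y_j$ by $y_j\dn$ turns every run of {\APDR} on $(i,f,g,p)$ into a run of {\ADPDR} on $(b,p)$, with the same rules, indices and positive chains.
\end{proposition}

The results of Section~\ref{sec:lower} now carry over. Only the negative answer and the canonical choices need a further look, and \eqref{N} with $u=i$ settles both.

\begin{theorem}[Correctness of {\APDR}]\label{thm:apdr}
\begin{enumerate}
\item If {\APDR} returns true, then $\mu(f\sqcup i)\below p$. If it returns false, then $\mu(f\sqcup i)\nbelow p$.
\item Every reachable non-conclusive state has a successor. Under the respective guards, one may choose $z=p$ in (Candidate), $z=g(y_k)$ in (Decide), and either $z=y_k$ or $z=(f\sqcup i)(x_{k-1})$ in (Conflict).
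\item No run visits a state twice.
\item If $\mu(f\sqcup i)\nbelow p$, then {\APDR} returns false under every legit heuristic $h$ such that all $h_{n,k}$ are finite. This includes all simple heuristics, for which the bound of Corollary~\ref{cor:simple} holds.
\end{enumerate}
\end{theorem}

\subsection{LT-PDR: Negative Sequences of Complements}\label{sec:lt}

For $c\in L$, let $c^\sharp$ be the lower set $\{u\mid c\nbelow u\}$. This encoding makes the test and the constraints in the last column of Fig.~\ref{fig:alg} equivalent to those in the first. What remains is to align the two ends of a run.

\begin{theorem}[{\ADPDR} simulates LT-PDR]\label{thm:lt}
Replacing each $c_j$ by $c_j^\sharp$ turns every step of LT-PDR into a step of {\ADPDR}. If $b(\bot)\below p\neq\top$, then {\ADPDR} can reach the initial state of LT-PDR in two steps and follow any run from there, matching its answer after at most one extra step. In the other cases, both algorithms can return the same answer within two steps.
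\end{theorem}

\section{Instantiating the Proof for MDPs}\label{sec:mdp}

Consider an MDP with finitely many states and actions, state set $S$, and bad states $\beta\subseteq S$. A \emph{memoryless scheduler} $\alpha$ selects an enabled action in each state. It induces a map $b_\alpha$ on $L=[0,1]^S$: the value $b_\alpha(d)(s)$ is $1$ if $s\in\beta$, and is otherwise the expectation of $d$ after taking the action $\alpha(s)$ in $s$. For the pointwise maximum $b=\max_\alpha b_\alpha$, the function $\mu b$ gives the maximal probabilities of reaching $\beta$~\cite{BK}. The following corollary covers the MDP heuristics of~\cite{APDR}.

\begin{corollary}\label{cor:mdp}
Let $h$ be a legit heuristic that pushes $p\dn$ in (Candidate), and a set of the form $b_\alpha^{-1}(Y_k)$ in (Decide). If $\mu b\nbelow p$, then {\ADPDR} returns false under $h$.
\end{corollary}

\appendix

\section{Proofs of Section~\ref{sec:lower}}

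\subsection{Invariants and Soundness}

\begin{proof}[of Lemma~\ref{lem:inv}]
Both invariants hold in the initial state $(\bot,\top\,\|\,\varepsilon)_{2,2}$.

\eqref{P} Pushes do not change $\vec x$, and (Unfold) appends $\top$ only when $x_{n-1}\below p$. (Conflict) only lowers entries, so we need only check the inequalities whose right side changes, namely those with $j<k$. For these $x_j\below x_{k-1}$, whence
\[ b(x_j\sqcap z)\below b(x_{k-1}\sqcap z)\below z . \]
So the new left side $(x_j\sqcap z)\sqcup b(x_j\sqcap z)$ is below $z$, as well as below $x_{j+1}$.

\eqref{N} The number $n$ changes only while $\vec Y$ is empty, so we need only check a newly pushed set $Z$. In (Candidate), $u\below p\in Z$ gives $u\in Z$. In (Decide), $b^{\,n-k}(u)\below p$ gives $b(u)\in Y_k$ by \eqref{N} at position $k$, so $u\in b^{-1}(Y_k)\subseteq Z$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sound}]
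If $x_{j+1}\below x_j$, then $b(x_j)\below x_j\below p$ by \eqref{P}, and $\mu b\below p$ by \eqref{KT}. If $Y_0=\emptyset$, then $b^{\,n-1}(\bot)\nbelow p$ by \eqref{N}, and $\mu b\nbelow p$ by \eqref{Kl}. \qed
\end{proof}

\subsection{Progression}

\begin{proof}[of Proposition~\ref{prop:choice}]
In each rule the first constraint in Fig.~\ref{fig:alg} restates the guard. The other constraint reads $p\in p\dn$, or $b^{-1}(Y_k)\subseteq b^{-1}(Y_k)$, or $b(x_{k-1}\sqcap z)\below b(x_{k-1})$, and each of these holds. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:descent}]
(Unfold) changes no $W_j$. A push of $Z$ at position $j$ changes only $W_j$, from $x_j\dn$ to $x_j\dn\cap Z$, and it requires $x_j\notin Z$. (Conflict) lowers $x_j$ for $j<k$ and leaves the positions $j>k$ alone. It changes $W_k$ from $x_k\dn\cap Y_k$ to $x_k\dn\cap z\dn$, and $z\dn\subseteq Y_k$ because $z$ belongs to the lower set $Y_k$.

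Thus, once $Z$ has been pushed at position $j$, we have $W_j\subseteq Z$ for the rest of the run, which forbids a second such push. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:loops}]
A cycle contains no (Unfold), since $n$ never decreases. By Lemma~\ref{lem:descent} it contains no push, since a push strictly shrinks some $W_j$. And (Conflict) steps alone strictly increase $k$. \qed
\end{proof}

\subsection{Negative Termination}

\begin{proof}[of Theorem~\ref{thm:term}]
By \eqref{Kl}, there is an $N$ with $b^N(\bot)\nbelow p$. By \eqref{eq:depth}, $n\le N+1$ throughout the run. So there are at most $N-1$ (Unfold) steps and finitely many indices. By hypothesis, finitely many different sets are then pushed, and by Lemma~\ref{lem:descent} each is pushed at most once at each of the positions $0,\dots,N$. Hence there are finitely many pushes. Every (Conflict) deletes an entry that was pushed, so the run is finite.

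The run of a legit heuristic therefore ends in a conclusive state, and by Theorem~\ref{thm:sound} the answer is false. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:simple}]
As above, $n\le N+1$. By \eqref{eq:simple}, the set pushed at position $j$ is determined by $n$ and $j$. There are $N(N+1)/2$ pairs with $1\le j<n\le N+1$, and by Lemma~\ref{lem:descent} each accounts for at most one push and one (Conflict). Adding at most $N-1$ (Unfold) steps and one last push at position $0$ gives at most $N(N+2)$ steps. The answer is false by \eqref{Kl} and Theorem~\ref{thm:sound}. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:recover}}

\subsection{From {\ADPDR} to {\APDR}}

\begin{proof}[of Proposition~\ref{prop:embed}]
Since $f(x_0)=\bot$, the test of {\APDR} fails at $k=1$. So $k\ge1$ always, and non-conclusive states are sent to non-conclusive states. The initial states agree, and so do the rules (Unfold) and (Candidate).

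In (Decide), $f(x_{k-1})\nbelow y_k$ gives $b(x_{k-1})\notin y_k\dn$, and $x_{k-1}\nbelow z$ says $x_{k-1}\notin z\dn$. Moreover $b(u)\below y_k$ implies $f(u)\below y_k$, hence $u\below g(y_k)\below z$. Thus $b^{-1}(y_k\dn)\subseteq z\dn$.

In (Conflict), the constraints agree, and they give $i\below b(x_{k-1}\sqcap z)\below z\below y_k$. Together with the guard $f(x_{k-1})\below y_k$, this yields the required guard $b(x_{k-1})\in y_k\dn$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:apdr}]
We apply Section~\ref{sec:lower} to the translated run. As $i=b(\bot)$, invariant \eqref{N} with $u=i$ says that, for $k<n$,
\begin{equation}\label{eq:i}
b^{\,n-k}(\bot)\below p\quad\text{implies}\quad i\below y_k .
\end{equation}
\begin{enumerate}
\item A positive answer is covered by Theorem~\ref{thm:sound}. If $k=1$ and $i\nbelow y_1$, then $b^{\,n-1}(\bot)\nbelow p$ by \eqref{eq:i}, so $\mu b\nbelow p$ by \eqref{Kl}.
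\item The choice for (Candidate) is allowed by its guard, and the choice for (Decide) by its guard and $f\dashv g$. In (Conflict) we have $i\below y_k$: for $k=1$ because the state is not conclusive, and for $k\ge2$ by \eqref{eq:depth} and \eqref{eq:i}. With the guard, this gives $b(x_{k-1})\below y_k$. Both proposed choices therefore satisfy $b(x_{k-1})\below z\below y_k$, which implies both constraints.
\item A repeated state would be repeated in the translated run, contradicting Proposition~\ref{prop:loops}.
\item The map $b$ is $\omega$-continuous, so the translated run is finite by Theorem~\ref{thm:term}. The run of $h$ thus ends in a conclusive state, and the answer is false by item~1. Under a simple heuristic, the value $g^{n-1-j}(p)$ pushed at position $j$ is determined by $n$ and $j$, so the count for Corollary~\ref{cor:simple} applies unchanged. \qed
\end{enumerate}
\end{proof}

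\subsection{From LT-PDR to {\ADPDR}}

\begin{proof}[of Theorem~\ref{thm:lt}]
By definition, $u\notin c^\sharp$ iff $c\below u$. By monotonicity of $b$,
\[ b^{-1}(c^\sharp)\subseteq z^\sharp \iff \forall u\sqsupseteq z.\ c\below b(u) \iff c\below b(z). \]
With $Y_k=c_k^\sharp$ and $Z=z^\sharp$, these two facts identify the tests and constraints in the first and last columns of Fig.~\ref{fig:alg}. So steps are sent to steps.

Let $b(\bot)\below p\ne\top$. Then (Candidate) with $p\dn$ and (Conflict) with $b(\bot)$ take {\ADPDR} to $(\bot,b(\bot)\,\|\,\varepsilon)_{2,2}$. The conditions for returning true agree. If LT-PDR returns false, it has just chosen $c_1\below x_1$, and $x_1\below b(\bot)$ because $x_1$ never grows. Hence $b^{-1}(c_1^\sharp)=\emptyset$, so {\ADPDR} can push $\emptyset$ by (Decide) and return false.

If $p=\top$, both algorithms return true after at most two (Unfold) steps. If $b(\bot)\nbelow p$, then LT-PDR returns false after one (Candidate), and {\ADPDR} does so after pushing $p\dn$ and then $b^{-1}(p\dn)=\emptyset$. \qed
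\end{proof}

\section{Proofs of Section~\ref{sec:mdp}}

\begin{proof}[of Corollary~\ref{cor:mdp}]
The map $b$ is a maximum of finitely many monotone affine maps, so it is $\omega$-continuous. A set pushed from a state of index $(n,k)$ is the preimage of $p\dn$ under a composite of $n-k$ maps $b_\alpha$. There are finitely many schedulers, so $h_{n,k}$ is finite and Theorem~\ref{thm:term} applies. \qed
\end{proof}

\end{document}
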